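# Lyapunov exponents of Gevrey cocycles: all frequencies, the critical exponent, and Liouville discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang, You and Zhao showed that, for frequencies of bounded type, the Lyapunov exponent of quasiperiodic Schrödinger cocycles is discontinuous in the Gevrey class $G^s$ when $s>2$. We prove this for every irrational frequency, with a jump to zero. We prove that the exponent is continuous in the critical class $G^2$ for all strongly Diophantine frequencies. Finally, for exponentially Liouville frequencies, we prove discontinuity in $G^s$ for every $s>1$. These results answer three problems of Liang, Tao and You.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\alpha$ be irrational with continued fraction denominators $q_n$. Put $\beta(\alpha)=\limsup q_n^{-1}\log q_{n+1}$. For a continuous $A:\mathbb T\to GL_2(\mathbb C)$ set
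$$A_N(x)=A(x+(N-1)\alpha)\cdots A(x),\qquad L_N(A)=\frac1N\int_{\mathbb T}\log\|A_N\|,\qquad L(A)=\lim_N L_N(A)=\inf_N L_N(A).$$
For a real function $W$ (energy minus potential), $L(W)$ denotes the exponent of the Schrödinger cocycle $\begin{pmatrix}W&-1\\1&0\end{pmatrix}$.

The class $G^s$ consists of the functions for which
$$\|f\|_{s,K}=\sup_{k\ge0}\frac{\|f^{(k)}\|_\infty}{K^k\,k!^s}$$
is finite for some $K$. As in [GWYZ], convergence in $G^s$ means convergence in one of these norms. We call $\alpha$ *strongly Diophantine* if $q_{n+1}=O(q_n(\log q_n)^\tau)$ for some $\tau$. This holds for almost every $\alpha$ and for every $\alpha$ of bounded type.

### Known results

The exponent is continuous in the analytic topology for every irrational $\alpha$ [BJ, AJS]. For $1<s<2$ and Diophantine $\alpha$, continuity in $G^s$ is due to Klein [K] and Cheng–Ge–You–Zhou [CGYZ]. X. Wang [W] extended it to $\log q_{n+1}=O(q_n^\eta)$ with $\eta<2-s$.

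For $\alpha$ of bounded type, Wang and You found discontinuities in $C^\infty$ [WY1], and then jumps to zero in $C^\infty$ [WY2]. Ge–Wang–You–Zhao [GWYZ] found discontinuities in $G^s$, $s>2$, for the same frequencies. Liang–Tao–You [LTY] obtained discontinuity

- in $G^s$, $s>2$, for strongly Diophantine $\alpha$;
- in $G^s$, $s>1+\tau$, if $q_{n+1}=O(q_n^\tau)$;
- in $C^\infty$, if $\log q_{n+1}=O(q_n^\eta)$ with $\eta<1$;
- in $C^k$, $k<\infty$, if $\beta(\alpha)<\infty$.

Xu and Zhang [XZ] obtained discontinuity in the energy for $s>1+\tau$. They list the range $2\le s\le1+\tau$ as unsettled, including $s=2$ for bounded type.

Liang, Tao and You posed the following problems, expecting positive answers. The first is also raised in [CGYZ].

1. Is $L$ continuous in $G^s$, $1<s<2$, for all irrational $\alpha$?
2. Is $L$ continuous in $G^s$, $s<1+\tau$, when $q_{n+1}=O(q_n^\tau)$ with $\tau>1$?
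3. Is $L$ continuous in $C^k$ when $\beta(\alpha)=\infty$?

### New results

**Theorem 1.** *Let $\alpha$ be any irrational number and let $s>2$. There are $W,\widetilde W_j\in G^s(\mathbb T,\mathbb R)$ such that $\|\widetilde W_j-W\|_{s,K}\to0$ for every $K>0$, and*
$$L(W)>0,\qquad L(\widetilde W_j)=0\quad\text{for all }j.$$

This removes the arithmetic hypothesis from the theorem of [GWYZ] and strengthens its conclusion. It contains the four results of [LTY] listed above, and it answers Problems 2 and 3 negatively.

**Theorem 2.** *Let $1<s\le2$, and suppose that*
$$\sum_k\frac1{H_k}=\infty,\qquad\text{where}\quad H_k=1+q_k^{s-1}\sup_{n\ge k}\frac{\log(q_{n+1}/q_n)}{q_n}.\tag{1}$$
*Then $L$ is continuous, for the uniform norm, on every $\|\cdot\|_{s,K}$-bounded set of $SL_2(\mathbb R)$-cocycles. In particular it is continuous in $G^s$. If $\alpha$ is of bounded type, then on each such set $L$ is Hölder continuous near every cocycle with $L>0$.*

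For strongly Diophantine $\alpha$ we have $\log q_n=O(n^2)$, so $\log(q_{n+1}/q_n)=O(\log n)$. Since $q_{n+2}\ge2q_n$, this gives $H_k=O(\log k)$ even for $s=2$. Theorems 1 and 2 therefore give the exact transition.

**Corollary.** *For strongly Diophantine $\alpha$ and $s>1$, the exponent is continuous in $G^s$ if and only if $s\le2$.*

For $s<2$, condition (1) holds whenever $\log q_{n+1}=O(q_n^{2-s})$. So Theorem 2 also contains [W], together with its endpoint.

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $s>1$, $\lambda>1$ and $\beta(\alpha)>C_0\frac{s}{s-1}\log\lambda$. Let $E_*$ be the top of the spectrum of the almost Mathieu operator*
$$(H\psi)_k=\psi_{k+1}+\psi_{k-1}+2\lambda\cos2\pi(x+k\alpha)\,\psi_k,$$
*and let $V_*=E_*-2\lambda\cos2\pi x$, so that $L(V_*)=\log\lambda$. Then there are $W_j\in G^s(\mathbb T,\mathbb R)$ with $\|W_j-V_*\|_{s,K}\to0$ for every $K>0$ and $L(W_j)\to0$.*

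Taking $\lambda$ near $1$, we see that if $\beta(\alpha)>0$, then $L$ is discontinuous in $G^s$ for every $s>1$. This answers Problem 1 negatively.

We do not settle the case where $1<s\le2$, $\beta(\alpha)=0$ and (1) fails. In Theorems 1 and 3 the potential varies, as in [GWYZ, LTY]; we make no claim about discontinuity in the energy alone.

The three proofs are independent, and notation is local to each of Sections 3–5.

## 2. Preliminaries

Put $h_n=\operatorname{dist}(q_n\alpha,\mathbb Z)$. We use the standard facts $h_{n+2}\le h_n/2$ and
$$\frac1{q_n+q_{n+1}}<h_n<\frac1{q_{n+1}},\qquad \operatorname{dist}(k\alpha,\mathbb Z)\ge h_{n-1}>\frac1{2q_n}\quad(0<|k|<q_n).\tag{2}$$

As an infimum of continuous functions, $L$ is upper semicontinuous in $C^0$. By [F], $\frac1N\sup_x\log\|A_N(x)\|\to L(A)$. With submultiplicativity this gives:

**(U)** For each $\kappa>0$ there are $N_*$ and a neighbourhood of $(\alpha,A)$ in $\mathbb R\times C^0(\mathbb T,GL_2(\mathbb C))$ in which all cocycle products of length $N\ge N_*$ have norm at most $e^{(L(A)+\kappa)N}$.

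Given $\gamma\in(1,s)$, put $\nu=1/(s-\gamma)$ and define the pointwise quantities
$$\langle f\rangle_\rho(x)=\sum_{k\ge1}\frac{|f^{(k)}(x)|\rho^k}{k!^\gamma},\qquad [f]_\rho=|f|+\langle f\rangle_\rho .$$
Leibniz' rule gives $[fg]_\rho\le[f]_\rho[g]_\rho$. Power series then give, for real $f$,
$$[e^f]_\rho\le e^{f+\langle f\rangle_\rho},\qquad [e^f-1]_\rho\le e^{[f]_\rho},\qquad [\log(1+f)]_\rho\le2[f]_\rho\ \text{ if }[f]_\rho\le\tfrac12 .$$
Also $\langle f\rangle_{\rho'}\le(\rho'/\rho)\langle f\rangle_\rho$ for $\rho'\le\rho$. We use these rules without comment. Since $t^k/k!\le e^t$,
$$\|f\|_{s,K}\le\exp(C_K\rho^{-\nu})\,\sup_x\,[f]_\rho(x).\tag{3}$$
Cutoff functions are taken in a Gevrey class of index in $(1,\gamma)$, so that $[\,\cdot\,]_\rho$ is bounded on them for each $\rho$.

## 3. Proof of Theorem 1

As in [WY1, GWYZ], the discontinuity comes from a very flat tangency between stable and unstable directions. We produce it by an exact transformation of positive solutions. This transformation remains under control across arbitrarily large partial quotients.

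### 3.1. An exact transformation

Write $x_k=x+k\alpha$. Define $S_kf$ for $k\in\mathbb Z$ by $S_0f=0$ and $S_{k+1}f(x)-S_kf(x)=f(x_k)$.

A *frame* for $W$ is a triple $(d,u,v)$ of smooth real functions on $\mathbb T$, with $u,v>0$, such that for every $x$ the sequences
$$\psi_k^+=e^{S_kd(x)}u(x_k),\qquad\psi_k^-=e^{-S_kd(x)}v(x_k)$$
solve $\psi_{k+1}+\psi_{k-1}=W(x_k)\psi_k$ and satisfy $\psi^+_{k+1}\psi^-_k-\psi^+_k\psi^-_{k+1}=1$. We put $\tau=\log(v/u)$.

The solution $\psi^+$ alone gives a continuous invariant line field, which triangularizes the cocycle. So its existence already implies $L(W)=|\int d|$.

**Lemma 4.** *Let $(d,u,v)$ be a frame for $W$, and let $p\ge0$ be smooth with $\int p<2\int d$. Define*
$$w(x)=\sum_{k\ge1}(1-e^{-p(x_{-k})})\exp\Big(\tau(x)-\tau(x_{-k})-\sum_{i=1}^k(2d-p)(x_{-i})\Big),\tag{4}$$
$$d'=d-p,\qquad u'=u(1+w),\qquad W'=W-\frac{(1-e^{-p})e^{-\tau}}{u^2(1+w)}.\tag{5}$$
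*Then $e^{S_kd'(x)}u'(x_k)$ solves the equation for $W'$, so $L(W')=|\int d'|$.*

*If also $\int d'>0$, then $W'$ has a frame $(d',u',v')$. With $\tilde\tau=\tau-\log(1+w)$, the function $\tau'=\log(v'/u')$ is given by*
$$e^{\tau'}=e^{\tilde\tau+p}+\sum_{k\ge1}T_k,\qquad T_k(x)=e^{-2S_kd'(x)}\,(e^{p(x_k)}-1)\,e^{\tilde\tau(x_k)}.\tag{6}$$

*Proof.* Birkhoff averages converge uniformly, and derivatives of Birkhoff sums grow at most linearly. So both series converge with all derivatives. Put
$$a_k=e^{-S_kp(x)},\qquad c_k=\sum_{i<k}(a_i-a_{i+1})\frac{\psi_i^+}{\psi_i^-},$$
$$\phi_k=a_k\psi_k^++c_k\psi_k^-=a_{k+1}\psi_k^++c_{k+1}\psi_k^-.$$
By (4), $\phi_k=a_k\psi_k^+(1+w(x_k))=e^{S_kd'(x)}u'(x_k)$. Use the first expression for $\phi_{k+1}$ and $\phi_k$, and the second for $\phi_{k-1}$. This gives
$$\phi_{k+1}+\phi_{k-1}-W(x_k)\phi_k=(a_{k+1}-a_k)\psi^+_{k+1}+(c_{k+1}-c_k)\psi^-_{k+1}=\frac{a_{k+1}-a_k}{\psi^-_k}.$$
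The right side equals $(W'-W)(x_k)\phi_k$, which proves the first claim.

If $\int d'>0$, put
$$Z_k=\sum_{i\ge k}\Big(\frac1{a_{i+1}}-\frac1{a_i}\Big)\frac{\psi_i^-}{\phi_i},\qquad \phi_k^-=Z_k\phi_k+\frac{\psi_k^-}{a_k}=Z_{k+1}\phi_k+\frac{\psi_k^-}{a_{k+1}}.$$
Then
$$\phi_{k+1}\phi_k^--\phi_k\phi^-_{k+1}=\frac{\phi_{k+1}\psi_k^--\phi_k\psi^-_{k+1}}{a_{k+1}}=1.$$
Since $\phi$ is a solution without zeros, $\phi^-$ is also a solution. Substitution gives $\phi_k^-=e^{-S_kd'(x)}v'(x_k)$, with $v'$ as in (6). ∎

### 3.2. The inductive scheme

Fix $\gamma\in(1,s-1)$, so that $\nu<1$. Fix $\varepsilon\in(0,\frac1{10})$ with $(1+5\varepsilon)\nu<1-3\varepsilon$. Choose two cutoffs:

- $0\le\chi\le1$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-0.495,0.495]$. Its affine rescaling to an interval $J$ is denoted $\chi_J$.
- $0\le\zeta\le1.6$, supported in $[-1,2]$, with $\zeta(t)=\frac32-t$ on $[0,1]$ and $\zeta\le\frac12$ on $[1,2]$.

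Fix $R\ge1$ with $\langle\zeta\rangle_{1/R}\le0.3$, and let $\delta=10^{-3}/R$. Put
$$\rho_n=q_n^{-1-\varepsilon},\qquad \ell_n=\min(0.99h_{n-1},\,0.98h_{n-2}).$$
Then $0.98h_{n-1}\le\ell_n\le0.99h_{n-1}$ and $\ell_{n+1}\le0.99\ell_n$.

Take $n_0$ large. Set $\delta_{n_0}=\delta/2$ and $\delta_{n+1}=\delta_n+q_n^{-\varepsilon/2}$, so that $\delta_n\le\delta$ for all $n$. Constants below are independent of $n$ and $n_0$. The symbol $o(1)$ refers to $n_0\to\infty$, uniformly in $n\ge n_0$.

Write $q=q_n$ and $\rho=\rho_n$. A frame, together with a closed interval $J$ of length $\ell_n$, has *level $n$* if:

1. $d\le1$, and $\sum_{0\le i<k}[1-d]_\rho(x_i)\le\delta_n(k+q)$ for all $x\in\mathbb T$ and $k\ge1$;
2. on $J$ we have $[\log u]_\rho\le\delta_n$ and $[\tau]_\rho\le\delta_nq$;
3. on $J$ we have $\tau\ge-1$, and $\tau\ge q^{1-3\varepsilon}$ if $n>n_0$.

Condition 1 implies $\int d\ge1-\delta$. By (2), successive visits of an orbit to $J$ are at least $q$ steps apart. The constant $W=2\cosh1$, with $d=u=1$ and $v=1/(2\sinh1)$, has level $n_0$.

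Call $p$ *admissible* if $p\ge0$, $\operatorname{supp}p\subset J$ and $[p]_\rho\le1.9q$. Then $\int p<1.9<2\int d$, so Lemma 4 applies.

**Lemma 5.** *At level $n$, every admissible $p$ gives $[w]_\rho\le e^{-q/20}$ on $J$. For each $K$ the norm $\|W'-W\|_{s,K}$ is finite, and for $n>n_0$ it is at most $C_K\exp(-\frac12q^{1-3\varepsilon})$.*

*Proof.* Let $x\in J$. Only terms with $k\ge q$ contribute to (4), and at most $k/q$ of the points $x_{-1},\dots,x_{-k}$ lie in $J$. Combine the two factors containing $p(x_{-k})$ into $e^{p(x_{-k})}-1$. Then $[\,\cdot\,]_\rho$ of the $k$th term is at most
$$\exp\big(2\delta q-2k+2\delta(k+q)+1.9k\big)\le e^{-0.09k}.$$
This proves the bound on $w$. Finiteness of the norm follows from (3) and (5).

At the smaller radius $\tilde\rho=q^{-1-5\varepsilon}$, both $\langle p\rangle_{\tilde\rho}$ and $\langle\tau\rangle_{\tilde\rho}$ are at most $2q^{1-4\varepsilon}$ on $J$. So for $n>n_0$,
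$$[W'-W]_{\tilde\rho}\le C\exp(4q^{1-4\varepsilon}-q^{1-3\varepsilon}).$$
Now apply (3) and the choice of $\varepsilon$. ∎

**Lemma 6.** *At level $n$ there are an admissible $p$ and an interval $J'\subset J$ such that $(d',u',v')$ and $J'$ have level $n+1$.*

*Proof.* Write $q'=q_{n+1}$ and $\rho'=\rho_{n+1}$. For any admissible $p$, Lemma 5 gives $[\log u']_\rho\le\delta_{n+1}$ and $[\tilde\tau-\tau]_\rho\le1$ on $J$. It remains to check the conditions on $d'$ and $\tau'$.

**Case A: $q'\le q^{1+2\varepsilon}$.** Take $p=q^{1-\varepsilon}\chi_J$, and let $J'$ be concentric with $J$. Then $\chi_J=1$ on $J'$. Since $\langle\chi_J\rangle_\rho=o(1)$, we have $[p]_\rho\le2q^{1-\varepsilon}$ and
$$\sum_{0\le i<k}[p]_\rho(x_i)\le2q^{-\varepsilon}(k+q).$$
So $d'$ satisfies condition 1 with $\delta_{n+1}$, even with the old $q$ and $\rho$.

On $J$ we have $T_k=0$ for $k<q$, and $[T_k]_\rho\le e^{-k}$ for $k\ge q$. Also $[e^{-\tilde\tau-p}]_\rho\le e^{q/2}$. Hence (6) gives $[\tau'-\tau-p]_\rho\le2$ on $J$, which implies condition 2. On $J'$ we get $\tau'\ge q^{1-\varepsilon}-3\ge(q')^{1-3\varepsilon}$, which is condition 3.

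**Case B: $q'>q^{1+2\varepsilon}$.** Put $h=h_n$, $\ell=R\rho$ and $Q=q\ell/h$. Then
$$Q\asymp q'q^{-\varepsilon},\qquad Q\ge(q')^{1-\varepsilon},\qquad q/Q=h/\ell=o(1).$$
Use a coordinate centred at the midpoint of $J$ and oriented so that translation by $q\alpha$ is $x\mapsto x+h$. Take $p(x)=q\zeta(x/\ell)$, which is admissible.

Any $q'$ consecutive orbit points are $h$-separated, so at most $4\ell/h$ of them lie in $\operatorname{supp}p$. Hence
$$\sum_{0\le i<k}[p]_\rho(x_i)\le8Q(k/q'+1)\le q^{-\varepsilon/2}(k+q').$$
This gives condition 1 at level $n+1$.

*Choice of $J'$.* On $[0,3\ell]$ define
$$\xi(y)=p(y)+p(y+h)-2S_qd(y)+\tilde\tau(y+h)-\tilde\tau(y).$$
By conditions 1 and 2, $\xi$ differs from $p(y)+p(y+h)-2q$ by a function with $[\,\cdot\,]_\rho\le7\delta q$. The derivative of this difference is therefore at most $0.007q/\ell$ in modulus.

On $[0,\ell-h]$ the main term equals $q(1-(2y+h)/\ell)$. On $[\ell-h,3\ell]$ we have $\xi\le-0.9q$. So $\xi$ has a unique zero $y_*$, which lies in $(0.4\ell,0.6\ell)$, and on $[0,3\ell]$
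$$\operatorname{sgn}\xi(y)=\operatorname{sgn}(y_*-y),\qquad \frac{q|y-y_*|}{4\ell}\le|\xi(y)|\le3q,\qquad\langle\xi\rangle_\rho\le q.\tag{7}$$

Choose $J'\subset[0,2h]$ of length $\ell_{n+1}$, with centre congruent to $y_*+h/2$ modulo $h$. For $x\in J'$ and $0\le j\le j_1:=\lceil2\ell/h\rceil$, put $y_j=x+jh$. Then $|y_j-y_*|\ge h/200$, and the first index $m$ with $y_m>y_*$ does not depend on $x$. By (7),
$$\langle\xi\rangle_{\rho'}(y_j)\le\eta\,|\xi(y_j)|,\qquad\eta:=800R\rho'/h\asymp(q')^{-\varepsilon}.\tag{8}$$

*The terms of (6).* Let $x\in J'$ and $1\le k\le q'/4$. Write $k=jq+i$ with $0\le i<q$. Since $jh<1/(4q)$, (2) shows that $x_k\notin\operatorname{supp}p$ unless $i=0$ and $j\le j_1$. Note that $j_1q=O(Q)<q'/4$. On $J$ we have $S_qd'=S_qd-p$, and therefore
$$T_{jq}=e^{\Phi_j}(1-e^{-p(y_j)}),\qquad\Phi_j(x):=p(x)+\tilde\tau(x)+\sum_{0\le i<j}\xi(y_i).$$
By (7), $\Phi_m\ge cQ$ and $[\Phi_m]_{\rho'}\le CQ$.

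The function $F_j=\Phi_m-\Phi_j$ is a sum of terms $|\xi(y_i)|$. So $F_j\ge0$, and (8) gives $\langle F_j\rangle_{\rho'}\le\eta F_j$. Also $F_j\ge cQ$ if $y_j>\ell$. With $\Sigma=\sum_{j=0}^{j_1}e^{-F_j}$, which lies in $[1,q']$, formula (6) reads
$$e^{\tau'-\Phi_m}=\Sigma-\sum_{j=1}^{j_1}e^{-F_j-p(y_j)}+\sum_{k>q'/4}e^{-\Phi_m}T_k.\tag{9}$$

Fix $x\in J'$. Splitting according to whether $F_j\le\eta^{-1/2}$, we find
$$\langle\Sigma\rangle_{\rho'}\le\sum_je^{-F_j}(e^{\eta F_j}-1)\le2\eta^{1/2}\Sigma+q'e^{-\eta^{-1/2}/2}=o(1)\Sigma.$$
The same computation gives $\sum_j[e^{-F_j}]_{\rho'}\le2\Sigma$. The remaining terms of (9) satisfy the following bounds.

- If $y_j\le\ell$, then $p(y_j)\ge q/2$, so $[e^{-p(y_j)}]_{\rho'}\le e^{-q/4}$.
- If $y_j>\ell$, then $[e^{-F_j-p(y_j)}]_{\rho'}\le e^{q-cQ/2}$. There are at most $q'$ such terms.
- If $k>q'/4$, condition 1 at level $n+1$ gives $[e^{-\Phi_m}T_k]_{\rho'}\le e^{CQ-2k+2\delta(k+q')+2q}\le e^{-k}$.

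So, at $x$, the function (9) differs from the constant $\Sigma(x)$ by $o(1)\Sigma(x)$ in $[\,\cdot\,]_{\rho'}$. Hence $[\tau'-\Phi_m]_{\rho'}\le\log q'+1$. It follows that on $J'$
$$\tau'\ge cQ/2\ge(q')^{1-3\varepsilon},\qquad[\tau']_{\rho'}\le2CQ\le\delta_{n+1}q'.\qquad∎$$

### 3.3. Conclusion

Lemma 6 gives potentials $W_n$ with frames $(d_n,u_n,v_n)$ and intervals $J_n$ of every level $n\ge n_0$. By Lemma 5, $W_n$ converges to some $W$ in every norm $\|\cdot\|_{s,K}$. Upper semicontinuity gives
$$L(W)\ge\limsup L(W_n)\ge1-\delta.$$

Since $q_{n+1}\ge q_n+q_{n-1}$, infinitely many $n$ satisfy $q_n\ge\frac32q_{n-1}$. For these $n$, (2) gives $q_nh_{n-1}>0.6$, and so $q_n\int\chi_{J_n}>0.58$. Therefore
$$p=\frac{\int d_n}{\int\chi_{J_n}}\,\chi_{J_n}$$
satisfies $[p]_{\rho_n}\le(1+o(1))q_n/0.58\le1.9q_n$, and is admissible.

Let $\widetilde W_n$ be the potential that Lemma 4 produces from $W_n$ and this $p$. Then $L(\widetilde W_n)=|\int(d_n-p)|=0$. By Lemma 5, $\|\widetilde W_n-W_n\|_{s,K}\to0$ for every $K$. This proves Theorem 1. ∎

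## 4. Proof of Theorem 2

We use Fourier truncation as in [K] and complexified exponents as in [A]. As in [AJS], we look for horizontal lines on which the cocycle is uniformly hyperbolic. The new point is that a bound on the *slope* of the complexified exponent passes from each truncation to the next, although the strips shrink.

Every $\|\cdot\|_{s,K}$-bounded set of cocycles lies in a set of the form
$$\mathcal B=\Big\{B:\mathbb T\to SL_2(\mathbb R):\ \sum_l\|\hat B(l)\|e^{2a|l|^{1/s}}\le R\Big\},\qquad a>0.$$
Fix $A\in\mathcal B$. By upper semicontinuity we may assume $L:=L(A)>0$, and we need only a lower bound for $L(B)$ when $B\in\mathcal B$ is near $A$. Set
$$\Lambda=\log(2\|A\|_\infty),\quad M=\lceil100\Lambda/L\rceil,\quad D=\frac{14\Lambda M}a,\quad\sigma=\min\Big(\frac14,\frac{aD^{1-s}}{8\pi}\Big).$$
Let $0<\kappa\le10^{-4}\sigma L$ be arbitrary. By (U), $A$ has a neighbourhood $\mathcal U$ in $C^0(\mathbb T,GL_2(\mathbb C))$ on which
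$$\|B^{\pm1}\|\le e^\Lambda,\qquad|\det B|\le e^\kappa,\qquad\|B_N\|\le e^{(L+\kappa)N}\quad(N\ge N_*).$$
All lengths $N$ below are large. For $B,B'\in\mathcal U$, telescoping gives
$$\|B-B'\|_\infty\le e^{-6\Lambda N}\ \Longrightarrow\ \big|\log\|B_k(x)\|-\log\|B'_k(x)\|\big|\le e^{-\Lambda N}\quad(k\le2N).\tag{10}$$

### 4.1. Two lemmas

Call $B\in\mathcal U$ *$N$-good* if $\frac1{2N}\log\|B_{2N}(x)\|\ge0.9L$ for all $x$. The first lemma is a form of the avalanche principle [GS, DK].

**Lemma 7.** *Let $B$ be $N$-good, and let $B'\in\mathcal U$ satisfy $\|B-B'\|_\infty\le e^{-6\Lambda N}$. Then for all $k\ge1$,*
$$\Big|L_{kN}(B')-\Big(2-\frac2k\Big)L_{2N}(B)+\Big(1-\frac2k\Big)L_N(B)\Big|\le e^{-LN}.$$

*Proof.* Let $M_i=B'_N(x+(i-1)N\alpha)$. Write $M_i/\|M_i\|=U_iD_iV_i$ with $U_i,V_i$ unitary and $D_i=\operatorname{diag}(1,g_i)$. The hypotheses and (10) give
$$g_i\le g:=e^{-1.56LN},\qquad n_i:=\frac{\|M_{i+1}M_i\|}{\|M_{i+1}\|\|M_i\|}\ge t:=e^{-0.23LN}.$$
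The upper left entry of $R_i=V_{i+1}U_i$ has modulus $n_i+O(g)$. So $D_{i+1}R_i$ preserves the cone $|w_2|\le(4g/t)|w_1|$, and on this cone it multiplies $|w_1|$ by $n_i(1+O(g/t^2))$.

Let $P=D_kR_{k-1}\cdots R_1D_1$. The vectors $Pe_1$ and $P(e_1+e_2)$ lie in the cone. By the same argument, so does $P^Te_1$. Hence $\|P\|=|P_{11}|(1+O(g/t))$, and
$$\log\|P\|=\sum_{i=1}^{k-1}\log n_i+O(ke^{-1.1LN}).$$
Integrate in $x$, divide by $kN$, and use (10). ∎

For a trigonometric polynomial $B$, write $B_y=B(\cdot+iy)$. The function $y\mapsto L_N(B_y)$ is convex, by subharmonicity. It is even if $B$ is real.

**Lemma 8.** *Let $q$ be a denominator of $\alpha$, $r=\sigma/q$ and $N\ge Mq$. Let $B$ be a trigonometric polynomial with $B_y\in\mathcal U$ for $|y|\le2r$. Suppose that $f(y)=L_{2N}(B_y)$ is $m$-Lipschitz and at least $L-9\kappa$ on $[-2r,2r]$. Then*
$$\big|\{y\in[-r,r]:B_y\text{ is not }N\text{-good}\}\big|\le4r\,e^{-Lq/(8m)}.$$

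*Proof.* The function $u=\frac1{2N}\log\|B_{2N}\|$ is subharmonic. On $|\operatorname{Im}z|<2r$ it satisfies $u\le L+\kappa$ and $|u(z+\alpha)-u(z)|\le\Lambda/N$. Project its Riesz measure on this strip to the imaginary axis. The result is $\mu=f''/2\pi$, of total mass $|\mu|\le m/\pi$.

Suppose that $u(z)<0.9L$, with $y=\operatorname{Im}z\in[-r,r]$. Then $u(z+j\alpha)<0.91L$ for $0\le j<q$. By (2), the discs of radius $r$ about these $q$ points are disjoint. So the area means of the nonnegative function $L+\kappa-u$ over them add up to at most
$$\frac{2r\cdot10\kappa}{\pi r^2}\le0.01Lq.$$
By Jensen's formula, the mean of $u$ over such a disc exceeds its value at the centre $z_0$ by at most the integral of $\log^+(r/|\cdot-z_0|)$ against the Riesz measure. Summing over the discs gives
$$U(y):=\int\log^+\frac r{|y-t|}\,d\mu(t)\ge0.08Lq.$$
In particular $\mu\ne0$. By convexity of the exponential,
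$$\int_{-r}^re^{U(y)/(2|\mu|)}dy\le\sup_t\int_{-r}^r\max\Big(1,\sqrt{r/|y-t|}\Big)dy=4r.$$
Chebyshev's inequality finishes the proof, since $0.04\pi>1/8$. ∎

### 4.2. The initial scale

Let $N(k)$ be the power of $2$ in $[Mq_k,2Mq_k)$, and let $t_k=\sigma q_k^{1-s}$. For $B\in\mathcal B$, let $B^{(k)}$ be its Fourier truncation to $|l|\le(Dq_k)^s$. For such $l$ and $|y|\le4t_k$ we have $2\pi|ly|\le a|l|^{1/s}$. So for large $k$,
$$\|B^{(k')}_y-B^{(k)}_y\|_\infty\le Re^{-aDq_k}\le e^{-6\Lambda N(k)}\qquad(k'\ge k,\ |y|\le4t_{k'}).\tag{11}$$
Similarly, $\|B^{(k)}_y-B\|_\infty\le C|y|+e^{-6\Lambda N(k)}$ for $|y|\le4t_k$. All these cocycles therefore lie in $\mathcal U$ when $k$ is large and $B$ is near $A$.

Define
$$F_k^B(y)=L_{N(k)}(B^{(k)}_y)+L_{2N(k)}(B^{(k)}_y),\qquad\omega_k=F_k^A(4t_k)-F_k^A(2t_k)+q_k^{1-s}.$$
Both terms of $F_k^B$ are even and convex, so $\omega_k\ge q_k^{1-s}$. Fix $P$ with $t_{k+P}\le t_k/2$ for all $k$. Subadditivity, (10) and (11) give
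$$F^A_{k+P}(4t_{k+P})\le F_k^A(4t_{k+P})+e^{-\Lambda N(k)}\le F_k^A(2t_k)+e^{-\Lambda N(k)}.$$
Since $|F^A_k(4t_k)|\le2\Lambda$, telescoping shows that $\sum\omega_k<\infty$. By (1), there are then arbitrarily large $k$ with $H_k\omega_k\le\kappa$. Fix such a $k$, and put $m=2\omega_k/t_k\ge8$.

Now let $B\in\mathcal B$ be so close to $A$ that $F^B_k(4t_k)-F^B_k(2t_k)\le\omega_k$, and that both terms of $F_k^B(0)$ are at least $L-\kappa$. By convexity and evenness,
$$\text{on }[-2t_k,2t_k],\text{ both terms of }F_k^B\text{ are }\tfrac m4\text{-Lipschitz, with values in }[L-\kappa,L+\kappa].\tag{12}$$

### 4.3. Propagation

Let $Q_0=q_k$, and let $Q_{j+1}$ be the first denominator that is at least $16Q_j$. Let $N_j$ and $B^j$ be the length and the truncation attached to $Q_j$. Put $r_j=\sigma/Q_j$ and $X_j=Q_j/m$.

Since $s\le2$, we have $r_j\le\sigma Q_j^{1-s}$, so the estimates of §4.2 apply to $B^j_y$ for $|y|\le4r_j$. For the same reason,
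$$mr_0\le2\kappa,\qquad LX_j\ge\frac{L\sigma}{2\kappa}\ge5000.$$
Write $Q_{j+1}=q_{n+1}$. Then $n\ge k$ and $q_n<16Q_j$. So the inequality $H_k\omega_k\le\kappa$ gives
$$r_j/r_{j+1}\le16\,e^{32\kappa X_j/\sigma}\le e^{LX_j/200}.\tag{13}$$

Define $m_0=m$, $\kappa_0=3\kappa$ and
$$m_{j+1}=m_j+\frac{4e^{-LN_j}}{r_{j+1}},\qquad\kappa_{j+1}=\kappa_j+2e^{-LN_j}+2mr_{j+1}.$$
If $k$ was chosen large, (13) gives $m_j\le2m$ and $\kappa_j\le5\kappa$ for all $j$.

**Claim.** *For $j\ge1$ and every multiple $N$ of $N_j$, the function $f_{j,N}(y)=L_N(B^j_y)$ is $m_j$-Lipschitz and at least $L-\kappa_j$ on $[-2r_j,2r_j]$.*

*Proof.* We derive the claim for $j+1$ from the claim for $j$, or from (12) if $j=0$. In either case Lemma 8 applies to $B^j$, with Lipschitz constant $2m$. Write $r'=r_{j+1}$. By (13), $B^j_y$ is $N_j$-good for all $y\in[0,4r']$ outside a set of measure at most
$$b_j:=4r_je^{-LX_j/16}<r'/4.$$

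Let $N=iN_j$ be a multiple of $N_{j+1}$. If $j\ge1$, put $g=f_{j,N}$. If $j=0$, put
$$g(y)=(2-2/i)L_{2N_0}(B^0_y)-(1-2/i)L_{N_0}(B^0_y).$$
In both cases $g$ is $m_j$-Lipschitz and at least $L-\kappa_j$ on $[0,4r']$. By Lemma 7 and (11), $|f_{j+1,N}-g|\le2e^{-LN_j}$ at every good height in $[0,4r']$.

Choose good heights in $[2r',\frac52r']$ and in $[\frac72r',4r']$. The chord of $f_{j+1,N}$ between them has slope at most $m_{j+1}$. By convexity and evenness, $f_{j+1,N}$ is $m_{j+1}$-Lipschitz on $[-2r',2r']$.

Finally, choose a good height $y_j\in[0,2b_j]$. Then
$$|f_{j+1,N}(0)-g(0)|\le2e^{-LN_j}+8mb_j\le\kappa_{j+1}-\kappa_j.\tag{14}$$
Since $f_{j+1,N}$ is smallest at $0$, the claim follows. ∎

Letting $N\to\infty$ in the claim gives $L(B^j)\ge L-5\kappa$. Since $B^j\to B$ uniformly, upper semicontinuity gives $L(B)\ge L-5\kappa$. As $\kappa$ is arbitrarily small, the exponent is continuous at $A$.

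### 4.4. Hölder continuity

Keep $\kappa$, $k$ and the neighbourhood of $A$ fixed. Sum (14) over the steps from $j\ge1$ to $i-1$, with $N=N_i$, and let $i\to\infty$. By (10), $L_{N_i}(B^i)-L_{N_i}(B)\to0$. We obtain
$$|L(B)-L(B^j)|\le Ce^{-cQ_j},$$
uniformly in $B$.

Let $B,\tilde B\in\mathcal B$ lie in the neighbourhood, with $\|B-\tilde B\|_\infty\le e^{-7\Lambda N_j}$ and $j$ large. The good height $y_j$ for $B^j$ is exponentially small in $Q_j$, and the truncations have degree $O(Q_j^2)$. Hence $\|B^j_{y_j}-\tilde B^j_{y_j}\|_\infty\le e^{-6\Lambda N_j}$. Lemma 7 and the Lipschitz bound in the claim give $|L(B^j)-L(\tilde B^j)|\le Ce^{-cQ_j}$. Therefore $|L(B)-L(\tilde B)|\le Ce^{-cQ_j}$.

For $\alpha$ of bounded type we have $N_{j+1}=O(Q_j)$, so this is a Hölder estimate. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

We use three known facts about the almost Mathieu operator with $\lambda>1$.

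- For irrational frequency, the exponent equals $\log\lambda$ on the spectrum [BJ].
- The union over $x$ of the spectra depends continuously on the frequency, in the Hausdorff metric [AMS].
- At frequency $p/q$, the trace of the $q$-step transfer matrix has the form $\Delta(E)-2\lambda^q\cos2\pi qx$ (Chambers' formula; see [AMS]).

Let $p/q$ run through a sequence of convergents for which
$$\delta:=\alpha-p/q\quad\text{satisfies}\quad|\delta|\le\Gamma^{-C_0s/(s-1)},\qquad\Gamma:=\lambda^q.$$
After passing to a subsequence, and replacing $(\alpha,x)$ by $(-\alpha,-x)$ if necessary, we may assume $\delta>0$. Below, $q$ is large, and $C$ denotes absolute constants that do not depend on $C_0$.

Let $E$ be the top of the union of the spectra at frequency $p/q$, and let $V=E-2\lambda\cos2\pi x$. Then $E\to E_*$. By (U), the transfer matrices of $(p/q,V)$ of length at most $q$ have norm at most $\Gamma^2$ on a fixed complex strip.

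We will perturb $V$ so that every orbit carries solutions that grow for a long time and then decay by the same amount.

### Step 1. The periodic problem

At energy $E$ the trace has minimum $2$ over real $x$. So it equals $2+4\Gamma\sin^2\pi qx=2\cosh\theta(x)$, where
$$\theta(x)=2\operatorname{arsinh}(\Gamma^{1/2}\sin\pi qx).$$
The function $\theta$ is odd, and it is holomorphic for $|\operatorname{Im}z|\le\Gamma^{-1}$.

At or above the top of the spectrum, Floquet solutions can be taken positive, by the Perron–Frobenius theorem. For real $x$, let $\psi$ be a positive solution with $\psi_{j+q}=e^{-\theta(x)}\psi_j$. Put $r_j=\psi_{j+1}/\psi_j$ for $j\in\mathbb Z/q\mathbb Z$. Then
$$r_j+1/r_{j-1}=V(x+jp/q),\qquad\prod_jr_j=e^{-\theta}.\tag{15}$$
Positivity gives $r_j^{\pm1}\le\max V$. The bound on transfer matrices then gives $\psi_i/\psi_j\le\Gamma^3$ for $|i-j|\le q$.

Let $M$ be the transfer matrix from the sites $(j+1,j)$ to $(j+q+1,j+q)$. Then
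$$r_j=\frac{e^{-\theta}-M_{22}}{M_{21}},\qquad M_{21}=\psi_j\psi_{j+q}\sum_{i=j}^{j+q-1}\frac1{\psi_i\psi_{i+1}}\ge\Gamma^{-3}.$$
Put $w=\Gamma^{-20}$. By this formula and Cauchy's estimates, $r_j$ extends holomorphically to $|\operatorname{Im}z|\le2w$. On that strip (15) holds, and
$$|r_j|^{\pm1}\le\Gamma,\qquad|r_j'|\le\Gamma^C,\qquad|\psi_i/\psi_j|\le\Gamma^4\quad(|i-j|\le q).$$

Let $I=[-\frac1{2q},\frac1{2q}]$, and let $\Omega_t$ be its complex $t$-neighbourhood. On $\Omega_w$ we have $|\operatorname{Im}\theta|\le1$ and $|\sinh(\theta/2)|\ge\Gamma^{1/2}q|z|$. Hence $|e^{-2\theta(z)}-1|\ge|z|$ there.

### Step 2. An almost invariant direction at frequency $\alpha$

For $X=(\xi,c)$, where the $\xi_j$ are holomorphic functions and $c$ is a constant, put
$$\mathcal E_j(X)(z)=(r_j+\xi_j)(z)+\frac1{(r_{j-1}+\xi_{j-1})(z-\delta)}-V(z+jp/q)-c,$$
$$(\mathcal LX)_j=\xi_j-\xi_{j-1}/r_{j-1}^2-c.$$
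The equation $\mathcal LX=f$ is solved by $X=\mathcal Rf$, defined by
$$c=-\frac{\sum_{i=1}^q\psi_i(0)^2f_i(0)}{\sum_{i=1}^q\psi_i(0)^2},\qquad\xi_j=\frac1{e^{-2\theta}-1}\sum_{i=j+1}^{j+q}\frac{\psi_i^2}{\psi_j^2}(f_i+c).$$
At $z=0$ the solution $\psi$ is $q$-periodic, so the last sum vanishes there for every $j$. Thus $\xi_j$ is holomorphic. By the maximum principle near $0$, $\mathcal R$ has norm at most $\Gamma^C$ for the supremum norm on $\Omega_t$, for each $t\in[w/2,w]$. It preserves reality on the real axis.

We now iterate on slowly shrinking domains, as in Neishtadt's averaging method [N]. Let
$$X^0=0,\qquad X^{k+1}=X^k-\mathcal R\mathcal E(X^k).$$
Put $\eta=\Gamma^{C_1}\delta$, where the absolute constant $C_1$ is chosen below. For $k\le w/(2\eta)$, let $\epsilon_k$ be the supremum norm of $\mathcal E(X^k)$ on $\Omega_{w-k\eta}$. By (15), $\epsilon_0\le\Gamma^C\delta$.

Suppose that $\epsilon_i\le2^{-i}\epsilon_0$ for $i\le k$. Then on $\Omega_{w-k\eta}$ both $X^k$ and $X^{k+1}$ are bounded by $\Gamma^C\delta$, and $Y=\xi^{k+1}-\xi^k$ is bounded by $\Gamma^C\epsilon_k$. Since $\mathcal L(X^{k+1}-X^k)=-\mathcal E(X^k)$,
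$$\mathcal E_{j+1}(X^{k+1})(z)=\frac{Y_j}{r_j^2}(z)-\frac{Y_j}{(r_j+\xi_j^k)(r_j+\xi_j^{k+1})}(z-\delta).$$
Cauchy's estimate gives $\epsilon_{k+1}\le\Gamma^C(\delta/\eta+\delta)\epsilon_k$, with $C$ independent of $C_1$. Choosing $C_1$ large, and then $C_0$ large, makes this at most $\epsilon_k/2$.

After $\lfloor w/(2\eta)\rfloor$ steps we obtain $X=(\xi,c)$, real on the real axis, with
$$|\xi_j|,\ |c|\le\Gamma^C\delta,\qquad|\mathcal E_j(X)|\le\exp(-\Gamma^{-C}/\delta)\qquad\text{on }\Omega_{w/2}.\tag{16}$$
Put $\tilde r_j=r_j+\xi_j$. It is positive at real points.

### Step 3. The perturbation

Take $\gamma=(1+s)/2$ in Section 2, so that $\nu=2/(s-1)$. Let $b=\frac1{2q}-w$. Let $\chi$ be a cutoff supported in the interior of $I$, equal to $1$ on $[-b,b]$, with $[\chi]_w$ bounded independently of $q$. The intervals $I+jp/q$ tile $\mathbb T$, so we can define
$$W(x+jp/q)=V(x+jp/q)+c+\chi(x)\,\mathcal E_j(X)(x),\qquad x\in I.$$
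By (16), Cauchy's estimates, and (3) with $\rho=w/4$,
$$\|W-V-c\|_{s,K}\le\exp\big(C_{s,K}\Gamma^{40/(s-1)}-\Gamma^{-C}/\delta\big).$$
This tends to $0$ if $C_0$ is a large enough absolute constant. Also $V+c-V_*$ is a constant that tends to $0$. So $\|W-V_*\|_{s,K}\to0$ for every $K$.

By construction we have the exact identity
$$W(x+jp/q)=\tilde r_j(x)+1/\tilde r_{j-1}(x-\delta),\qquad|x|\le b.\tag{17}$$

### Step 4. The exponent of $W$

In the coordinates $(x,j)$, rotation by $\alpha$ is $(x,j)\mapsto(x+\delta,j+1)$, until $x$ leaves $I$ and re-enters from the left. So every orbit alternates between crossings of $[-b,b]$, of length $N=2b/\delta+O(1)$, and gaps of length at most $2w/\delta+1$.

Consider a crossing that starts at $(x,j)$, with $x\in[-b,-b+\delta)$. Set $\Psi_0=1$ and
$$\Psi_{k+1}=\tilde r_{j+k}(x+k\delta)\Psi_k\qquad(-1\le k<N).$$
By (17), $\Psi$ solves the equation for $W$ along the crossing.

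By (15) and (16), a block of $q$ steps starting at position $y$ changes $\log\Psi$ by $-\theta(y)+O(\Gamma^C\delta)$. There are at most $1/\delta$ blocks, and $|\theta'|\le\Gamma^C$. Comparing the sum with an integral gives
$$\log\Psi_k=-\frac1{q\delta}\int_{-b}^{x+k\delta}\theta(y)\,dy+O(\Gamma^C).$$
The function $\theta$ is odd and positive on $(0,b]$. So $\int_{-b}^y\theta\le0$ for $y\in[-b,b]$, with equality at both ends. Hence $\Psi_k\ge e^{-\Gamma^C}$ for all $k$, and $\Psi_k\le e^{\Gamma^C}$ for $k\in\{-1,0,N-1,N\}$.

A second solution, whose Wronskian with $\Psi$ is $1$, is
$$\Psi_k\sum_{i=-1}^{k-1}\frac1{\Psi_i\Psi_{i+1}}.$$
Both solutions are bounded by $Ne^{\Gamma^C}$ at the two ends of the crossing, and by $e^{\Gamma^C}$ at its start. So the transfer matrix of the crossing has norm at most $Ne^{\Gamma^C}$. The gaps occupy a fraction $O(qw)$ of the orbit, and $W$ is uniformly bounded. Therefore
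$$L(W)\le2q\delta\big(\Gamma^C+\log(1/\delta)\big)+O(qw)\longrightarrow0.$$
This proves Theorem 3. ∎

## References

[A] A. Avila, *Global theory of one-frequency Schrödinger operators*, Acta Math. 215 (2015).

[AJS] A. Avila, S. Jitomirskaya, C. Sadel, *Complex one-frequency cocycles*, J. Eur. Math. Soc. 16 (2014).

[AMS] J. Avron, P. van Mouche, B. Simon, *On the measure of the spectrum for the almost Mathieu operator*, Comm. Math. Phys. 132 (1990).

[BJ] J. Bourgain, S. Jitomirskaya, *Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential*, J. Stat. Phys. 108 (2002).

[CGYZ] H. Cheng, L. Ge, J. You, Q. Zhou, *Global rigidity for ultra-differentiable quasiperiodic cocycles and its spectral applications*, arXiv:2101.11150.

[DK] P. Duarte, S. Klein, *Lyapunov Exponents of Linear Cocycles*, Atlantis Press, 2016.

[F] A. Furman, *On the multiplicative ergodic theorem for uniquely ergodic systems*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997).

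[GS] M. Goldstein, W. Schlag, *Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions*, Ann. of Math. 154 (2001).

[GWYZ] L. Ge, Y. Wang, J. You, X. Zhao, *Transition space for the continuity of the Lyapunov exponent of quasiperiodic Schrödinger cocycles*, arXiv:2102.05175.

[K] S. Klein, *Anderson localization for the discrete one-dimensional quasi-periodic Schrödinger operator with potential defined by a Gevrey-class function*, J. Funct. Anal. 218 (2005).

[LTY] J. Liang, K. Tao, J. You, *Discontinuity of Lyapunov exponent in spaces of quasiperiodic cocycles: Smoothness vs Arithmetic*, arXiv:2510.24041.

[N] A. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984).

[W] X. Wang, *Continuity of Lyapunov exponent for quasi-periodic Gevrey cocycles*, arXiv:2605.02160.

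[WY1] Y. Wang, J. You, *Examples of discontinuity of Lyapunov exponent in smooth quasi-periodic cocycles*, arXiv:1202.0580.

[WY2] Y. Wang, J. You, *Quasi-periodic Schrödinger cocycles with positive Lyapunov exponent are not open in the smooth topology*, arXiv:1501.05380.

[XZ] J. Xu, S. Zhang, *Energy discontinuity of the Lyapunov exponent for quasiperiodic Schrödinger operators with Gevrey potentials*, arXiv:2610.32623.
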